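\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\uL}{\underline{\mathcal{L}}}
\newcommand{\Snc}{\mathbb{S}^{nc}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sC}{\mathsf{C}}
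\newcommand{\Gr}{\mathsf{Gr}\,}
\newcommand{\Tors}{\mathsf{Tors}\,}
\newcommand{\Proj}{\mathsf{Proj}\,}
\newcommand{\coh}{\mathsf{coh}\,}
\newcommand{\cohproj}{\mathsf{cohproj}\,}

\numberwithin{equation}{section}

\begin{document}

\title[Double covers of noncommutative projective lines]{Euler sequences and double covers of noncommutative projective lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\it Mathematics Subject Classification.} Primary 14A22; Secondary 16S38}

\begin{abstract}
Let $X$ be a complex elliptic curve, let $p\in X$, and let $d>2$. Chan and Nyman showed that the helix generated by $\cO_X$ and $\cO_X(dp)$ exhibits one of Polishchuk's noncommutative elliptic curves as a double cover of Piontkovski's noncommutative projective line $\PP^1_d$. We give a short proof of their theorem from Riemann--Roch, Serre duality and Harder--Narasimhan filtrations. It rests on one observation: the module of sections of an object along a helix has its generators counted by $\Ext^1$, and is free over the noncommutative symmetric algebra as soon as it is left bounded.
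\end{abstract}

\maketitle

\section{Introduction}

A line bundle $\cL$ of degree two on a complex elliptic curve $X$ defines a double cover $X\to\PP^1$. In algebraic terms, the section ring of $\cL$ is a free module over the symmetric algebra of $\Gamma(X,\cL)$, with generators in degrees zero and two. One can see these generators by taking cohomology of the exact sequences
$$
0\longrightarrow \cL^{\otimes i}\longrightarrow (\cL^{\otimes (i+1)})^{2}\longrightarrow \cL^{\otimes (i+2)}\longrightarrow 0:
$$
the first comes from $H^0(\cO_X)$ and the second from $H^1(\cO_X)$. The aim of this paper is to show that the same computation proves the noncommutative version of this picture found by Chan and Nyman \cite{CN}.

In \cite{CN}, the powers of $\cL$ give way to a {\it helix} $\uL=(\cL_i)_{i\in\ZZ}$ in an abelian category (Definition \ref{def.helix}). The section ring becomes the orbit algebra $B_{\uL}$, and the symmetric algebra becomes its quadratic part $\Snc(\uL)$. Under mild hypotheses, restriction of scalars gives a functor
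\begin{equation}\label{eqn.functor}
\Proj B_{\uL}\longrightarrow \Proj\Snc(\uL).
\end{equation}
Two families of noncommutative curves appear in the main result of \cite{CN}. Piontkovski's projective line $\PP^1_d$ \cite{piont} is the category $\cohproj R$, where
\begin{equation}\label{eqn.R}
R=k\langle z_1,\ldots,z_d\rangle\Big/\Big(\sum_{s,t}b_{st}z_sz_t\Big)
\end{equation}
and $(b_{st})$ is any invertible matrix. Polishchuk's elliptic curve $\sC^\theta$ \cite{tori} is the tilt of $\coh X$ at a real slope $\theta$. We give a new proof of the following result, in which the meaning of ``double cover'' is taken from \cite[Corollary 5.8]{CN}.

\begin{theorem}[{\cite[Theorem 1.1]{CN}}]\label{thm.main}
Let $X$ be a smooth elliptic curve over $k=\mathbb{C}$ and let $d\geq2$. For $d>2$, put $\theta_d=-\frac{2d}{d-2+\sqrt{d^2-4}}$.
\begin{enumerate}
\item Every $p\in X$ determines a helix $\uL$ in $\coh X$, unique up to isomorphism, with $\cL_{-1}=\cO_X$ and $\cL_0=\cO_X(dp)$. Up to isomorphism, $B:=B_{\uL}$ does not depend on $p$.
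\item If $d>2$, then $B$ is coherent but not noetherian, and $\cohproj B\simeq\sC^{\theta_d}$.
\item The algebra $A:=\Snc(\uL)$ is coherent, and $\cohproj A\simeq\PP^1_d$.
\item If $d>2$, then (\ref{eqn.functor}) restricts to a functor $\sC^{\theta_d}\to\PP^1_d$. It is a double cover, in that $A\to B$ is injective and
$$
e_iB=e_iA\oplus fA\cong e_iA\oplus e_{i+2}A
$$
for every $i$ and every $f\in B_{i,i+2}\setminus A_{i,i+2}$. If $d=2$, then (\ref{eqn.functor}) restricts to $g_*:\coh X\to\coh\PP^1$ for a double cover $g:X\to\PP^1$.
\end{enumerate}
\end{theorem}

The proof in \cite{CN} draws on several substantial results. The helix is built with Kuleshov's mutation lemma \cite[Lemma 3]{kuleshov}, and its $\Ext$ groups are computed from the structure of tensor products of indecomposable bundles. The double cover comes from a comparison of Hilbert series, which needs the resolutions of simple $A$-modules in \cite{nyman}. Part (3) comes from the coherence theorem of \cite{CNrep} and the characterization of noncommutative projective lines in \cite{nyman}. Finally, part (2) depends on the ampleness of $\uL$ in $\sC^{\theta_d}$, which is drawn from the proof of \cite[Theorem 3.5]{tori}. The most recent treatment known to us \cite[Section 4]{CNtwo} covers more helices and gives the details of this last step, which include the estimate $\lim_{i\to-\infty}(\rk\cL_i)^2(\mu(\cL_i)-\theta_d)>1$.

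None of these results is used here. We apply $\Hom(-,\cF)$ to the Euler sequences of the helix, for an {\it arbitrary} object $\cF$, and read off both the generators and the relations of the $A$-module $\bigoplus_j\Hom(\cL_{-j},\cF)$ (Proposition \ref{prop.key}). This single computation does three jobs. With $\cF=\cL_i$ it gives the double cover, with no need to know the size of $A$. With $\cF\in\sC^{\theta_d}$ it reduces ampleness to the fact that the slopes decrease to $\theta_d$, at whatever rate. In the opposite category it shows that $B$ is faithfully flat over $A$, so that $A$ inherits coherence from $B$. Along the way we recover the general existence theorem \cite[Theorem 4.2]{CN} for the functor (\ref{eqn.functor}), with a stronger conclusion.

Several ideas are borrowed. Euler sequences are used to bound the degrees of generators of $B$ in \cite[Propositions 4.1 and 5.6]{CN}, and are treated as Koszul complexes in \cite{CNlin}. Our freeness argument is a form of the familiar $\operatorname{Tor}_1$ criterion for graded modules. We construct the helix by means of injective pairs and duality, as in \cite[Section 5]{CN}. The passage from finite generation to an equivalence of categories is the standard one of \cite{AZ} and \cite{coherent}, and the growth argument in Corollary \ref{cor.nonnoeth} is that of Stephenson and Zhang \cite{SZ}. All of these steps are short in our setting, and we prove them in full.

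\section{Orbit algebras and their modules}

In this section we fix terminology, following \cite{CN}. Let $k$ be a field, and let $S=\bigoplus_{i,j}S_{ij}$ be a $\ZZ$-algebra over $k$ with local units $e_i\in S_{ii}$. Unless otherwise stated, modules are graded right modules; they form the Grothendieck category $\Gr S$. A module is {\it free} if it is a direct sum of modules $e_iS$, and {\it finite free} if the sum is finite. The {\it tails} of a module $M$ are the subspaces $M_{\geq m}$.

Suppose that $S_{ij}=0$ for $i>j$, so that tails are submodules. We call $S$ {\it connected} if, in addition, each $S_{ii}$ is a division ring and each $S_{i,i+1}$ is finite-dimensional on both sides. A module is {\it torsion} if each of its cyclic submodules vanishes in high degrees. When the category $\Tors S$ of torsion modules is localizing, we put $\Proj S=\Gr S/\Tors S$.

Suppose further that $S_{ii}=k$ and $\dim_kS_{ij}<\infty$ for all $i,j$. Then $S$ is {\it coherent} if the modules $(e_iS)_{\geq i+1}$ and all kernels of maps between finite free modules are finitely generated. In this case the finitely presented modules form an abelian category, and $\cohproj S$ is its quotient by the finite-dimensional modules. The morphisms from $M$ to $M'$ in $\cohproj S$ are
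\begin{equation}\label{eqn.hom}
\varinjlim_m\Hom_{\Gr S}(M_{\geq m},M').
\end{equation}
The same formula holds in $\Proj S$, because a submodule of $M$ with torsion quotient contains a tail, tails of $M$ are finitely presented, and a torsion submodule of $M'$ is a directed union of finite-dimensional ones. Thus $\cohproj S$ is a full subcategory of $\Proj S$.

Now let $\uL=(\cL_i)_{i\in\ZZ}$ be a sequence in a $k$-linear abelian category $\sC$, and write $D_i=\End\cL_i$ and $H_i=\Hom(\cL_i,\cL_{i+1})$.

\begin{definition}
The {\it orbit algebra} $B=B_{\uL}$ has components $B_{ij}=\Hom(\cL_{-j},\cL_{-i})$, multiplied by composition. The {\it noncommutative symmetric algebra} $A=\Snc(\uL)$ is generated over the rings $A_{jj}=D_{-j}$ by the bimodules $A_{j-1,j}=H_{-j}$, and its relations are the kernels of the maps $H_{i+1}\otimes_{D_{i+1}}H_i\to\Hom(\cL_i,\cL_{i+2})$.
\end{definition}

The evident homomorphism $A\to B$ is bijective in degrees zero and one. Each object $\cF$ of $\sC$ has a {\it module of sections}
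$$
\Gamma\cF=\bigoplus_{j\in\ZZ}\Hom(\cL_{-j},\cF)
$$
over $B$, and hence over $A$. Since $\Gamma\cL_{-i}=e_iB$, the finite free $B$-modules are the modules $\Gamma\cP$ with $\cP$ a finite direct sum of terms of $\uL$. For such $\cP$, Yoneda's lemma gives $\Hom_{\Gr B}(\Gamma\cP,\Gamma\cF)=\Hom(\cP,\cF)$.

\section{Helices and free modules}

In this section we describe $A$, and the $A$-modules $\Gamma\cF$, when $\uL$ is a helix. We write ${}^*H_i$ for the dual of $H_i$ as a left $D_{i+1}$-module.

\begin{definition}[{\cite[Definition 3.1]{CN}}]\label{def.helix}
The sequence $\uL$ is a {\it helix} if the following hold for every $i$.
\begin{enumerate}
\item The $k$-algebra $D_i$ is a division ring, and $H_i$ is finite-dimensional on both sides.
\item The coevaluation map $\cL_i\to{}^*H_i\otimes_{D_{i+1}}\cL_{i+1}$ is a monomorphism with cokernel $\cL_{i+2}$.
\item The induced ring map $D_i\to D_{i+2}$ and the induced bimodule map ${}^*H_i\to H_{i+1}$ are isomorphisms.
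\end{enumerate}
\end{definition}

A choice of left basis of $H_i$ turns (2) into an exact sequence
\begin{equation}\label{eqn.euler}
0\longrightarrow\cL_i\overset{x}{\longrightarrow}\cL_{i+1}^{\,n}\overset{y}{\longrightarrow}\cL_{i+2}\longrightarrow0
\end{equation}
in which, over $D_{i+1}$, the entries $x_a$ of the column $x$ are a left basis of $H_i$ and the entries $y_a$ of the row $y$ are a right basis of $H_{i+1}$. We call any exact sequence of this shape an {\it Euler sequence}. Conversely, if $D_i=k$ for all $i$, then the existence of Euler sequences (\ref{eqn.euler}) makes $\uL$ a helix.

Recall that Van den Bergh's algebra $\Snc(H)$ of a bimodule $H$ is generated by the iterated duals of $H$, the relations being the canonical elements in the tensor products of consecutive duals (see \cite{vdb} or \cite[Section 3.2]{nyman}). The next lemma recovers \cite[Proposition 3.6(2)]{CN} and \cite[Corollary 1.3]{nyman}. Its second half is a $\ZZ$-algebra form of the twisting argument in \cite{piont}.

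\begin{lemma}\label{lem.relations}
If $\uL$ is a helix, then $A\cong\Snc(H_{-1})$. If moreover $D_i=k$ and $\dim H_i=d$ for all $i$, then $A$ is isomorphic to the $\ZZ$-algebra $\bigoplus_{i,j}R_{j-i}$ of the ring (\ref{eqn.R}).
\end{lemma}

\begin{proof}
Apply $\Hom(\cL_i,-)$ to (\ref{eqn.euler}), and use the basis $(y_a)$ to identify $H_i^n$ with $H_{i+1}\otimes H_i$. We find that the relations of $A$ are generated by the elements $\rho_i=\sum_ay_a\otimes x_a$. By Definition \ref{def.helix}(3), the $H_i$ are the iterated duals of $H_{-1}$ and the $\rho_i$ are the canonical elements. This proves the first claim.

In the second case $\rho_i$ is a tensor of full rank $d$. So a basis of either factor determines a basis of the other for which $\rho_i=\sum b_{st}\,z^{(i+1)}_s\otimes z^{(i)}_t$. Start with any basis of $H_0$ and proceed in both directions.
\end{proof}

The rest of the paper depends on the following observation.

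\begin{proposition}\label{prop.key}
Let $\uL$ be a helix, let $\cF$ be an object of $\sC$, and let $M=\Gamma\cF$. For every $j$,
\begin{equation}\label{eqn.gens}
M_j/M_{j-1}A_{j-1,j}\;\cong\;\ker\Big(\Ext^1(\cL_{2-j},\cF)\overset{y^*}{\longrightarrow}\Ext^1(\cL_{1-j},\cF)^n\Big).
\end{equation}
If $M_j=0$ for $j\ll0$, then $M$ is a free $A$-module, and any lifts of right $A_{jj}$-bases of the quotients (\ref{eqn.gens}) form a basis of $M$.
\end{proposition}

\begin{proof}
Applying $\Hom(-,\cF)$ to (\ref{eqn.euler}) with $i=-j$ gives the exact sequence
$$
M_{j-2}\longrightarrow M_{j-1}^n\longrightarrow M_j\longrightarrow\Ext^1(\cL_{2-j},\cF)\longrightarrow\Ext^1(\cL_{1-j},\cF)^n,
$$
whose first two maps are $v\mapsto(vy_a)_a$ and $(u_a)_a\mapsto\sum u_ax_a$. This proves (\ref{eqn.gens}).

Suppose $M_j=0$ for $j\ll0$. Let $P$ be the free $A$-module on the chosen lifts, and let $\phi:P\to M$ be the natural map. Both modules vanish in low degrees, so we may assume inductively that $\phi$ is bijective in degrees less than $j$. By construction $\phi$ induces a bijection $P_j/P_{j-1}A_{j-1,j}\to M_j/M_{j-1}A_{j-1,j}$. Hence $\phi$ is onto in degree $j$, and an element of its kernel in that degree has the form $\sum u_ax_a$ with $u_a\in P_{j-1}$. By the exact sequence and the inductive hypothesis, there is $v\in P_{j-2}$ with $u_a=vy_a$ for all $a$. Then $\sum u_ax_a=v\sum y_ax_a=0$, since $\sum y_ax_a=0$ in $A$.
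\end{proof}

\begin{corollary}\label{cor.flat}
Let $\uL$ be a helix with $\Hom(\cL_j,\cL_i)=0$ for $j>i$. Then each $e_iB$ is a free right $A$-module and each $Be_i$ is a free left $A$-module, in both cases on a basis containing $e_i$. In particular, $-\otimes_AB$ is exact and kills no nonzero module.
\end{corollary}

\begin{proof}
For $e_iB$, take $\cF=\cL_{-i}$. Euler sequences remain Euler sequences in the opposite category, with $x$ and $y$ exchanged, so the same proof applies to $Be_i$.
\end{proof}

\section{The morphism defined by a helix}

In this section we draw two general consequences of Proposition \ref{prop.key}. The first is \cite[Theorem 4.2]{CN}, with finite freeness added to the conclusion.

\begin{theorem}\label{thm.map}
Let $\uL$ be a helix, and suppose there is $N\geq0$ such that, for all $i$,
\begin{itemize}
\item $\Hom(\cL_j,\cL_i)=0$ for $j>i$,
\item $\Ext^1(\cL_i,\cL_{i+l})=0$ for $l\geq N$, and
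\item $B_{ij}$ is finite-dimensional over $B_{jj}$ for $i<j\leq i+N+1$.
\end{itemize}
Then $B$ is connected, each $e_iB$ is finite free over $A\cong\Snc(H_{-1})$, the subcategories $\Tors A$ and $\Tors B$ are localizing, and restriction induces a functor $\Proj B\to\Proj A$.
\end{theorem}

\begin{proof}
Connectedness is clear. For $\cF=\cL_{-i}$, the quotient (\ref{eqn.gens}) is finite-dimensional when $i\leq j\leq i+N+1$ and zero otherwise. So $e_iB$ is finite free over $A$.

The tails of $e_iA$ are finitely generated, since $A$ is connected and generated in degree one. Hence so are the tails of $e_iB$. Let $S$ be $A$ or $B$, and let $M'\subset M$ be $S$-modules with $M'$ and $M/M'$ torsion. If $u\in M_i$, then $u(e_iS)_{\geq m}\subset M'$ for some $m$. This module is finitely generated and torsion, so it vanishes in high degrees. Thus $M$ is torsion. Closure of $\Tors S$ under submodules, quotients and direct sums is clear, so it is localizing. Finally, restriction is exact and preserves torsion modules, so it descends to the quotient categories.
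\end{proof}

The second consequence identifies $\cohproj B$. Notice that no form of global generation is assumed.

\begin{theorem}\label{thm.serre}
Let $\uL$ be a helix in a Hom-finite category $\sC$, with $D_i=k$ for all $i$ and $\Hom(\cL_j,\cL_i)=0$ for $j>i$. Suppose that every nonzero object $\cF$ satisfies
\begin{equation}\label{eqn.vanish}
\Hom(\cL_i,\cF)\neq0\quad\text{and}\quad\Ext^1(\cL_i,\cF)=0\qquad\text{for }i\ll0.
\end{equation}
Then $A$ and $B$ are coherent, and $\Gamma$ induces an equivalence $\sC\simeq\cohproj B$.
\end{theorem}

\begin{proof}
By (\ref{eqn.vanish}), the quotients (\ref{eqn.gens}) vanish for $j\gg0$. So every tail of every module $\Gamma\cF$ is finitely generated. A map from a finite free $B$-module to $\Gamma\cF$ comes from a morphism $u:\cP\to\cF$. Its kernel $\Gamma(\ker u)$ vanishes in low degrees, so it equals one of its own tails and is finitely generated. Therefore $B$ is coherent and the tails of $\Gamma\cF$ are finitely presented.

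Let $K$ be the kernel of a map of finite free $A$-modules. By Corollary \ref{cor.flat}, $K\otimes_AB$ is the kernel of a map of finite free $B$-modules, so it is finitely generated. Hence $(K/K')\otimes_AB=0$ for some finitely generated $K'\subset K$, and the same corollary gives $K=K'$. Since $(e_iA)_{\geq i+1}$ is generated by $A_{i,i+1}$, the algebra $A$ is coherent.

What remains is formal, and is a case of \cite[Theorem 2.4]{coherent}. Define $\Phi:\sC\to\cohproj B$ by $\Phi\cF=(\Gamma\cF)_{\geq0}$. By (\ref{eqn.vanish}), $\Phi$ is exact and kills no nonzero object, so it is faithful and reflects exactness. It is essentially surjective, because a finitely presented module $\coker(\Gamma u:\Gamma\cP\to\Gamma\cQ)$ is isomorphic in $\cohproj B$ to $\Phi(\coker u)$. To see that it is full, use (\ref{eqn.hom}) to represent a morphism $\Phi\cF\to\Phi\cG$ by $\psi:(\Gamma\cF)_{\geq m}\to\Gamma\cG$, and choose a finite presentation
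$$
\Gamma\cP\longrightarrow\Gamma\cQ\longrightarrow(\Gamma\cF)_{\geq m}\longrightarrow0.
$$
This comes from a complex $\cP\to\cQ\to\cF\to0$, which is exact because its image under $\Phi$ is. Now $\psi$ yields a morphism $\cQ\to\cG$ whose composite with $\cP\to\cQ$ is zero, and hence a morphism $\cF\to\cG$ inducing $\psi$.
\end{proof}

\section{An application: elliptic double covers of $\PP^1_d$}

We now turn to Theorem \ref{thm.main}. Fix a smooth elliptic curve $X$ over $k=\mathbb{C}$, a point $p\in X$ and an integer $d\geq2$. For coherent sheaves $\cE$ and $\cF$, Serre duality and Riemann--Roch say that $\Ext^1(\cE,\cF)\cong\Hom(\cF,\cE)^*$ and
$$
\chi(\cE,\cF):=\dim\Hom(\cE,\cF)-\dim\Ext^1(\cE,\cF)=\rk\cE\deg\cF-\rk\cF\deg\cE.
$$
Write $\mu=\deg/\rk$, and regard torsion sheaves as semistable of slope $+\infty$. If $\cE$ and $\cF$ are nonzero and semistable with $\mu(\cE)<\mu(\cF)$, then
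\begin{equation}\label{eqn.slopes}
\begin{gathered}
\Hom(\cF,\cE)=0=\Ext^1(\cE,\cF),\\
\dim\Hom(\cE,\cF)=\dim\Ext^1(\cF,\cE)=\chi(\cE,\cF)>0.
\end{gathered}
\end{equation}
It follows that Harder--Narasimhan filtrations split, so every coherent sheaf is a direct sum of semistable ones. In particular, a sheaf $\cE$ of positive rank which is {\it simple}, meaning that $\End\cE=k$, is a semistable bundle.

Adapting a term from \cite{CN}, we call $(\cE,\cF)$ an {\it injective pair} if $\cE$ and $\cF$ are simple bundles, $\chi(\cE,\cF)=d$, and every nonzero map $\cE\to\cF$ is injective. The following is \cite[Lemma 5.1]{CN}, proved without appeal to \cite{kuleshov}.

\begin{lemma}\label{lem.mutate}
If $(\cE,\cF)$ is an injective pair, then there is an Euler sequence
$$
0\longrightarrow\cE\overset{x}{\longrightarrow}\cF^{\,d}\overset{y}{\longrightarrow}\cG\longrightarrow0
$$
in which $(\cF,\cG)$ is an injective pair.
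\end{lemma}

\begin{proof}
By (\ref{eqn.slopes}), $\Hom(\cE,\cF)$ has a basis $x_1,\ldots,x_d$. The column $x$ is injective; let $y:\cF^d\to\cG$ be its cokernel. A map $\cF^d\to\cF$ is a row $\lambda$ of scalars, and $\lambda x\neq0$ unless $\lambda=0$. So $\Hom(\cG,\cF)=0$, and by Serre duality
$$
\dim\Hom(\cF,\cG)=\chi(\cF,\cG)=d\,\chi(\cF,\cF)-\chi(\cF,\cE)=d.
$$
Let $c:\cF\to\cF^d$ be a nonzero column of scalars. As $d\geq2$, there is a row $\lambda\neq0$ with $\lambda c=0$. Since $\lambda x$ is injective, $x(\cE)\cap c(\cF)=0$, so $yc$ is injective. Thus the $y_a$ are linearly independent, hence a basis of $\Hom(\cF,\cG)$, and every nonzero map $\cF\to\cG$ is injective. In particular $\rk\cG>0$.

Finally, let $\gamma\in\End\cG$. As the $y_a$ are a basis, $\gamma y=yT$ for a scalar matrix $T$. Then $T$ preserves $\ker y\cong\cE$, so $Tx=tx$ for some $t\in k$. Independence of the $x_a$ forces $T=tI$, whence $\gamma=t$. So $\cG$ is simple, and is therefore a bundle.
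\end{proof}

\begin{proposition}\label{prop.helix}
Up to isomorphism, $\coh X$ contains exactly one helix $\uL$ with $\cL_{-1}=\cO_X$ and $\cL_0=\cO_X(dp)$. Its terms are simple bundles of strictly increasing slope, and $\dim H_i=\chi(\cL_i,\cL_{i+1})=d$. If $d>2$, then $\mu(\cL_i)\to\theta_d$ as $i\to-\infty$.
\end{proposition}

\begin{proof}
In (\ref{eqn.euler}), $x$ is coevaluation and $y$ is evaluation. So two consecutive terms of a helix determine both of their neighbours, which gives uniqueness.

The pair $(\cL_{-1},\cL_0)$ is injective, so Lemma \ref{lem.mutate} produces $\cL_1,\cL_2,\ldots$ and the sequences (\ref{eqn.euler}) for $i\geq-1$. The duality $\cE\mapsto\cE^*\otimes\cL_0$ on bundles exchanges $\cL_{-1}$ with $\cL_0$ and takes Euler sequences to Euler sequences. Setting $\cL_{-1-i}=\cL_i^*\otimes\cL_0$ for $i\geq1$ therefore supplies (\ref{eqn.euler}) for $i\leq-2$. All terms are simple bundles and $\chi(\cL_i,\cL_{i+1})=d>0$, so the slopes increase.

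Suppose $d>2$, and let $\alpha>1$ be the larger root of $t^2-dt+1$, so that $\theta_d=-d/(\alpha-1)$. By (\ref{eqn.euler}), the numbers $\delta_i=\deg\cL_i-\theta_d\rk\cL_i$ satisfy $\delta_{i+2}=d\delta_{i+1}-\delta_i$. Since $\delta_{-1}=-\theta_d$ and $\delta_0=d-\theta_d=\alpha\delta_{-1}$, we have $\delta_i=\alpha^{i+1}\delta_{-1}$ for all $i$. Hence $\mu(\cL_i)-\theta_d=\delta_i/\rk\cL_i\to0$ as $i\to-\infty$.
\end{proof}

From now on $\uL$ is this helix. By (\ref{eqn.slopes}),
\begin{equation}\label{eqn.directed}
\Hom(\cL_j,\cL_i)=0=\Ext^1(\cL_i,\cL_j)\qquad\text{for }i<j.
\end{equation}

\begin{corollary}\label{cor.double}
For any $f\in B_{i,i+2}$ outside the image of $A_{i,i+2}$, the $A$-module $e_iB$ is free on $e_i$ and $f$. Such elements $f$ exist, and $A\to B$ is injective.
\end{corollary}

\begin{proof}
Apply Proposition \ref{prop.key} to $\cF=\cL_{-i}$. The quotient (\ref{eqn.gens}) is zero for $j<i$ and for $j=i+1$, and is $ke_i$ for $j=i$. By (\ref{eqn.directed}), it is $\Ext^1(\cL_{-i},\cL_{-i})\cong k$ for $j=i+2$ and zero for $j>i+2$.
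\end{proof}

\begin{corollary}\label{cor.nonnoeth}
If $d>2$, then $B$ is not noetherian.
\end{corollary}

\begin{proof}
The numbers $h_m=\chi(\cL_{i-m},\cL_i)$ satisfy $h_0=0$, $h_1=d$ and $h_{m+1}=dh_m-h_{m-1}$. So they do not depend on $i$, and $h_m=\dim B_{j,j+m}$ for $m\geq1$ by (\ref{eqn.directed}). Induction gives $h_{m+1}\geq2h_m$, whence $h_m>h_1+\cdots+h_{m-1}$ for $m\geq1$. We can thus successively choose $w_m\in B_{0m}$ outside $\sum_{0<l<m}w_lB_{lm}$. The submodules $w_1B+\cdots+w_mB$ of $e_0B$ form a strictly increasing chain. The same count works for left modules.
\end{proof}

For $\theta\in\mathbb{R}$, the category $\sC^\theta$ is the heart of a $t$-structure on $D^b(X)$ \cite[Section 1.2]{tori}. It consists of the complexes with cohomology in degrees $0$ and $-1$ only, such that the semistable factors of $H^0$ have slope $>\theta$ and those of $H^{-1}$ have slope $\leq\theta$. As in any heart, short exact sequences are the distinguished triangles with terms in $\sC^\theta$, and $\Ext^1_{\sC^\theta}(\cE,\cF)=\Hom_{D^b(X)}(\cE,\cF[1])$.

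\begin{proposition}\label{prop.heart}
If $d>2$, then $A$ and $B$ are coherent and $\cohproj B\simeq\sC^{\theta_d}$.
\end{proposition}

\begin{proof}
Put $\theta=\theta_d$. By Proposition \ref{prop.helix}, each $\cL_i$ is semistable of slope $>\theta$. So $\uL$ is also a helix in $\sC^\theta$, with the same algebras $A$ and $B$, and by Theorem \ref{thm.serre} it suffices to check (\ref{eqn.vanish}) there. On a smooth curve every bounded complex is the direct sum of its shifted cohomology sheaves. We therefore need only consider objects $\cE$ with $\mu(\cE)>\theta$ and objects $\cE[1]$ with $\mu(\cE)\leq\theta$, where $\cE$ is a nonzero semistable sheaf.

In the first case $\mu(\cL_i)<\mu(\cE)$ for $i\ll0$, and (\ref{eqn.slopes}) gives (\ref{eqn.vanish}). In the second case $\mu(\cE)<\mu(\cL_i)$ for all $i$. Then $\Hom(\cL_i,\cE[1])=\Ext^1_X(\cL_i,\cE)\neq0$ by (\ref{eqn.slopes}), while $\Ext^1_{\sC^\theta}(\cL_i,\cE[1])=\Ext^2_X(\cL_i,\cE)=0$.
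\end{proof}

\begin{remark}
The proofs of Corollary \ref{cor.double} and Proposition \ref{prop.heart} apply unchanged to any helix of simple bundles whose slopes increase strictly and have a finite limit $\theta$ as $i\to-\infty$. This includes all the helices with $d>2$ classified in \cite{CNtwo}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Existence and uniqueness in (1) are Proposition \ref{prop.helix}. A translation of $X$ taking $p$ to $p'$ takes the helix of $p$ to that of $p'$, by uniqueness, and so identifies their orbit algebras. This proves (1). By (\ref{eqn.directed}), Theorem \ref{thm.map} applies with $N=1$, so the functor (\ref{eqn.functor}) is defined.

Suppose $d>2$. Part (2) is Proposition \ref{prop.heart} together with Corollary \ref{cor.nonnoeth}. Part (3) follows from Proposition \ref{prop.heart} and Lemma \ref{lem.relations}, which identifies $A$-modules with graded $R$-modules. Restriction from $B$ to $A$ is exact and preserves finite free modules, so it preserves finitely presented modules. Hence (\ref{eqn.functor}) restricts to a functor
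$$
\sC^{\theta_d}\simeq\cohproj B\longrightarrow\cohproj A\simeq\PP^1_d,
$$
and Corollary \ref{cor.double} completes the proof of (4).

Suppose $d=2$, and let $g:X\to\PP^1$ be the double cover defined by $|2p|$. Homogeneous coordinates $u,v$ on $\PP^1$ pull back to a basis of $\Gamma(X,\cO_X(2p))$. So the Euler sequences of the helix $(\cO_{\PP^1}(i+1))_i$, with $x=(u,v)^{T}$ and $y=(v,-u)$, pull back to Euler sequences on $X$. By uniqueness, we may take $\cL_i=g^*\cO_{\PP^1}(i+1)$. The relations of $A$ are $v\otimes u-u\otimes v$. Thus $A$ is the $\ZZ$-algebra of $k[u,v]$, which is the orbit algebra of $(\cO_{\PP^1}(i+1))_i$, and $A\to B$ is given by $g^*$. Both helices consist of powers of an ample line bundle, so they satisfy (\ref{eqn.vanish}). By Theorem \ref{thm.serre}, $A$ and $B$ are coherent, $\cohproj B\simeq\coh X$, and $\PP^1_2\simeq\cohproj A\simeq\coh\PP^1$. This proves (3). Finally, the adjunction isomorphisms
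$$
\Hom(g^*\cO_{\PP^1}(1-j),\cF)\cong\Hom(\cO_{\PP^1}(1-j),g_*\cF)
$$
identify the restriction of $\Gamma\cF$ to $A$ with $\Gamma(g_*\cF)$, naturally in $\cF$. This proves (4).
\end{proof}

\end{document}
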